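# Domino tilings with barriers in arbitrary position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propp and Stanley showed that if a "zig" or "zag" barrier is placed on every second square of the main diagonal of an Aztec diamond of order $n$, then the number of compatible domino tilings does not depend on the choices made. We determine all sets of squares, anywhere in the diamond, that have this property. We also count the tilings when the barriers lie on every second square of an arbitrary diagonal. The property survives asymptotically if and only if the distance from the main diagonal is $o(\sqrt{n/\log n})$.

## I. Statement of results.

The **Aztec diamond of order $n$** is the union of the unit squares whose centers $(\xi,\eta)\in(\mathbb Z+\frac12)^2$ satisfy $|\xi|+|\eta|\le n$. It has $2^{n(n+1)/2}$ domino tilings [5]. We give a square the address $[u,d]=[\xi+\eta,\,\eta-\xi]$. The addresses are then the pairs of integers in $[-n,n]$ with odd sum, and the neighbors of $[u,d]$ are the squares $[u\pm1,d\pm1]$.

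The squares with a given $d$ form the **diagonal** $D_d$, and $D_0$ is the **spine**. The diagonal $D_d$ has $m=n$ squares if $n+d$ is even, and $m=n+1$ squares otherwise. Number them $0,1,\dots,m-1$ from southwest to northeast. The even-numbered squares and the odd-numbered squares are the two **classes** of the diagonal.

A **barrier** is an edge that dominoes may not cross. As in [10], a **zig** at a square consists of barriers on its bottom and right edges, and a **zag** of barriers on its left and top edges. Thus a zig forces a square of $D_d$ to be paired with a square of $D_{d+1}$, and a zag forces it to be paired with a square of $D_{d-1}$. At each square a given tiling is compatible with exactly one of the two, which we call the **type** of the square.

Call a set $S$ of squares **neutral** if all $2^{|S|}$ ways of putting a zig or a zag on each square of $S$ admit the same number of tilings. This number is then $2^{n(n+1)/2-|S|}$. Propp and Stanley [10] proved that each class of the spine is neutral. We define the four **combs** to be the two classes of the spine, the odd-numbered class of $D_1$, and the odd-numbered class of $D_{-1}$.

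**Theorem 1:** Let $n\ge3$. A set $S$ of squares of the Aztec diamond of order $n$ is neutral if and only if

* $S$ is contained in one of the four combs, or
* $n\equiv2$ or $3\pmod 4$ and $S=\{[0,1],[0,-1]\}$.

In particular, the largest neutral sets have exactly $\lceil n/2\rceil$ squares.

Our second result says what replaces neutrality on the other diagonals. Put $j=(m-|d|)/2$. In every tiling, $D_d$ has $j$ squares of one type, called **rare**, and $m-j$ of the other, called **common**. The rare type is zig if $(-1)^{n+d}d\ge0$ and zag otherwise.

Let $E$ be a class of $D_d$ and let $r=|E|-j$, which is $|d|/2$ rounded up or down. Put
$$\beta(s)=\frac{1\cdot3\cdot5\cdots}{2\cdot4\cdot6\cdots}\quad(\text{all factors at most }s),\qquad w(s)=\beta(s)\,\beta(m-1-s).$$
For $U\subseteq E$ put
$$H(U)=\det\Big(\sum_{s\in U}w(s)\,s^{a+b}\Big)_{0\le a,b<r},$$
where an empty determinant is $1$.

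**Theorem 2:** Place barriers of the common type on $U$ and of the rare type on $E\setminus U$. The number of compatible tilings is
$$2^{\,n(n+1)/2-j}\;\frac{H(U)}{H(E)}.$$

We add some remarks.

(1) The theorem of [10] is the case $d=0$ of Theorem 2. For an example with $r=1$, take $n=4$, $d=2$ and $E=\{0,2\}$. The sets $U=E,\{0\},\{2\},\emptyset$ give $512,384,128,0$ tilings.

(2) The strongest earlier forms of the theorem of [10] that we know are Ciucu's lemma [3, Lemma 1.1] and its refinement by Byun and Ciucu [2, Theorem 6.2]. These are bijective and apply to general plane graphs with a reflective symmetry. They concern only vertices on the axis, and they give no converse.

(3) Johansson [6] showed that the types along a diagonal form a determinantal process, the Krawtchouk ensemble. This expresses the count in Theorem 2 as a determinant of size $|E|$. The size $r$ of our determinant does not grow with $n$.

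(4) The proof shows that $S$ is neutral as soon as its subsets of size at most two are. The exceptional pair comes from the fact that for those $n$ a central domino has probability exactly $1/4$. This fact is known, and can be derived from the formulas in [4].

(5) The hypothesis $n\ge3$ is needed. For $n=2$, the types of $[1,0]$, $[0,1]$ and $[0,-1]$ distinguish all eight tilings.

(6) Theorem 3, in section V, determines how far from the spine the theorem of [10] remains true asymptotically.

## II. Preliminaries for the proofs.

Probabilities refer to a uniformly random tiling unless we say otherwise. A set is neutral exactly when the types of its squares are independent fair coin tosses. Hence subsets of neutral sets are neutral. We call a square **fair** if each of its two types has probability $1/2$.

For a set $A$ of integers write $\Delta(A)=\prod_{s<t\text{ in }A}(t-s)$ and $V(A)=\Delta(A)/\Delta(\{1,\dots,|A|\})$. The following lemma is known ([5, section 4], [9, Theorem 2], [6, Theorem 2.2]). We recall the argument in order to cover diagonals of both lengths.

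**Lemma 1:** In every tiling, $D_d$ has $(-1)^{n+d}d$ more zags than zigs. If $A\subseteq D_d$ and $|A|=j$, then the number of tilings in which $A$ is the set of rare squares of $D_d$ is
$$2^{\,n(n+1)/2-j(m-j)}\,V(A)\,V(A^c).\tag{1}$$

Proof: Fix the types on $D_d$. Consider the region formed by the zags of $D_d$ and all the diagonals of smaller index. We claim the following about the cases in which it can be tiled.

* If $n+d=2i$, there are $i$ zags, and the region has $2^{i(i+1)/2}V(\text{zags})$ tilings.
* If $n+d=2i-1$, there are $i$ zigs, and the region has $2^{i(i-1)/2}V(\text{zigs})$ tilings.

This is trivial for $d=-n$. In passing from $2i-1$ to $2i$, a zag numbered $s$ is paired with a zig numbered $s$ or $s+1$. By multilinearity of the Vandermonde determinant, summing $V$ over these $2^i$ choices gives $2^iV(\text{zags})$. A choice that uses a square twice contributes $0$.

In passing from $2i$ to $2i+1$, the dominoes between the two diagonals can be placed if and only if the old zags $a_1<\dots<a_i$ and the new zigs $b_0<\dots<b_i$ satisfy $b_0\le a_1<b_1\le\dots\le a_i<b_i$. They can then be placed in only one way. The sum of $V(\{a_1,\dots,a_i\})$ over this range is $V(\{b_0,\dots,b_i\})$. This proves the claim.

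The rest of the diamond is handled by reflection in the spine. Multiplying the two counts gives (1). $\Box$

We also use Kenyon's formula [7]. Color $D_d$ white for even $d$ and black for odd $d$. Let $K$ be a matrix with rows indexed by white squares and columns by black squares, with entry $\pm1$ for adjacent squares and $0$ otherwise. Suppose that the four entries belonging to each $2\times2$ block of squares have product $-1$. Then $K$ is invertible, and the domino $e=\mathsf w\mathsf b$ has probability $K(\mathsf w,\mathsf b)K^{-1}(\mathsf b,\mathsf w)$. For any domino $e'=\mathsf w'\mathsf b'$,
$$\operatorname{Cov}(1_e,1_{e'})=\delta_{ee'}\Pr(e)-K(\mathsf w,\mathsf b)\,K(\mathsf w',\mathsf b')\,K^{-1}(\mathsf b,\mathsf w')\,K^{-1}(\mathsf b',\mathsf w).\tag{2}$$

## III. An identity for determinants.

Let $v(0),\dots,v(m-1)$ be row vectors of length $m-j$, where $j\le m-j$, and let $A$ be a $j$-subset of $\{0,\dots,m-1\}$. Let $\|A\|$ be the determinant whose rows are the first $j$ entries of the $v(s)$ with $s\in A$. Let $\|A^c\|$ be the determinant whose rows are the $v(s)$ with $s\notin A$. In both, the rows are taken in increasing order of $s$.

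**Lemma 2:** If $E$ is a class and $T\subseteq E$, then
$$\sum_{A\cap E=T}\|A\|\,\|A^c\|=\sum_{T\subseteq A\subseteq E}\|A\|\,\|A^c\|.$$

This is an exchange relation of the classical Sylvester kind. For $m=2j$ the right side has a single term, and we recover Theorem 2 of [10].

Proof: Let $\epsilon_s=1$ for $s\in E$ and $\epsilon_s=-1$ otherwise. Put
$$Z(t)=\sum_A\|A\|\,\|A^c\|\prod_{s\in A}t_s.$$
Form the $m\times m$ matrix whose row $s$ consists of $\epsilon_st_s$ times the first $j$ entries of $v(s)$, followed by $v(s)$. In the Laplace expansion along the first $j$ columns, the $\epsilon_s$ cancel the alternating signs. So the determinant is $\pm Z(t)$, with a sign independent of $t$.

Adding column $j+i$ to column $i$, for each $i\le j$, shows that $Z(t)=Z(t+\epsilon)$. If we set $t_s=1$ for $s\notin E$, this becomes
$$\sum_A\|A\|\,\|A^c\|\prod_{s\in A\cap E}t_s=\sum_{A\subseteq E}\|A\|\,\|A^c\|\prod_{s\in A}(1+t_s).$$
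Now compare coefficients of $\prod_{s\in T}t_s$. $\Box$

Proof of Theorem 2: Take $v(s)=(1,s,\dots,s^{m-j-1})$ and $T=E\setminus U$, and write $A=E\setminus F$ on the right side of Lemma 2. By Lemma 1, the number of compatible tilings is a constant independent of $U$ times
$$\sum_{F\subseteq U,\ |F|=r}\Delta(E\setminus F)\,\Delta(E^c\cup F).$$
Since $w(s)=\prod_{t\notin E}|s-t|\big/\prod_{t\in E\setminus\{s\}}|s-t|$, the summand equals
$$\Delta(E)\,\Delta(E^c)\;\Delta(F)^2\prod_{s\in F}w(s).$$
By the Cauchy–Binet formula, the number of tilings is therefore $C\cdot H(U)$ for some constant $C$.

Each $F$ lies in $2^j$ sets $U$. Summing over $U$ thus gives $2^jC\,H(E)=2^{n(n+1)/2}$, which determines $C$. $\Box$

The proof yields a way to sample the types on $E$.

**Corollary:** Choose an $r$-subset $F$ of $E$ with probability proportional to $\Delta(F)^2\prod_{s\in F}w(s)$. Give its squares the common type, and toss a fair coin for each of the other $j$ squares of $E$. The result is distributed as the types on $E$ in a random tiling.

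If $r=0$, then $E$ is neutral. If $r\ge1$, each square of $E$ lies in $F$ with positive probability, so it is common with probability greater than $1/2$. Now $r=0$ holds exactly when $d=0$, or when $|d|=1$ and $E$ is the smaller, odd-numbered class. We conclude that *the combs are neutral, and the fair squares are exactly the squares of the combs.*

## IV. Completion of the proof of Theorem 1.

It remains to decide when two squares from different combs are uncorrelated. In this section we name squares by their $u$-coordinates.

Put $k=\lceil n/2\rceil\ge2$. The spine consists of the squares $[x,0]$ with $x$ odd and $|x|\le2k-1$. The letters $x,z$ denote such positions, and $z\equiv x$ means congruence modulo $4$, that is, membership in the same class. We call $y$ fair if $[y,-1]$ is fair. The fair $y$ form a progression of step $4$, symmetric about $0$, that omits both ends of $D_{-1}$. It contains $0$ if and only if $n\equiv2,3\pmod4$.

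We choose $K$ as follows, with $\epsilon(x)=(-1)^{(x-1)/2}$. Consider a domino lying in the half $d\le0$, with white square $[u,d]$. Its entry is $-1$ if its black square is $[u-1,d+1]$, and $+1$ otherwise. Its mirror image in the spine gets the same entry, multiplied by $\epsilon(x)$ if the domino contains $[x,0]$.

A $2\times2$ block lying in either half has product $-1$. A block containing $[x,0]$ and $[x+2,0]$ has product $\epsilon(x)\epsilon(x+2)=-1$. So Kenyon's formula applies. Put
$$G(y,x)=K^{-1}([y,-1],[x,0]),\qquad W(z,x)=G(z-1,x)+G(z+1,x).$$
Here and below, functions vanish at squares outside the diamond. When $|x-y|=1$, the number $G(y,x)$ is the probability of the domino joining the two squares.

**Lemma 3:**

(a) $K^{-1}([y,1],[x,0])=\epsilon(x)G(y,x)$, and $W(z,x)=\frac12\delta_{zx}$ for $z\equiv x$.

(b) If $z\not\equiv x$, then $W(z,x)\neq0$. If $|z-x|=2$, then $W(z,x)\ne\frac12$.

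(c) If $y$ is fair, then $G(y,x)$ is nonzero. Its sign is $(-1)^\nu$, where $\nu$ is the number of $z\equiv x$ strictly between $x$ and $y$.

Proof: Let $f=K^{-1}(\,\cdot\,,[x,0])$. For odd $d<0$ put $f^-[u,d]=f[u,d]$ and $f^+[u,d]=f[u,-d]$. The equation $Kf=\delta_{[x,0]}$ says two things. First, both $g=f^-$ and $g=f^+$ satisfy
$$g[u+1,d+1]-g[u-1,d+1]=-g[u+1,d-1]-g[u-1,d-1]\tag{3}$$
at each white square $[u,d]$ with $d<0$. Second, writing $Mg(z)=g[z-1,-1]+g[z+1,-1]$, we have
$$Mf^-(z)+\epsilon(z)Mf^+(z)=\delta_{zx}.$$

The function $h=f^--\epsilon(x)f^+$ satisfies (3), and $Mh(z)=0$ for $z\not\equiv x$. Hence $K$ annihilates the function that equals $h$ on the half $d<0$ and equals the mirror image of $-\epsilon(x)h$ on the other half. As $K$ is invertible, $h=0$. This gives (a).

Next we show that, on $D_{-1}$ and $D_0$ respectively,
$$G(y,x)=c(y)\,Q(y),\qquad W(z,x)=c'(z)\,R(z),\tag{4}$$
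where $c$ and $c'$ are positive, and $Q$ and $R$ are polynomials of degree less than $k$.

Suppose that $n$ is even. By (3), $f^-$ is constant on $D_{-n+1}$, and its degree as a polynomial in $u$ rises by at most one from each black diagonal to the next. Since $D_{-1}$ is the $k$th black diagonal, (4) holds with $c=c'=1$.

Suppose that $n$ is odd. Let $F_d(\zeta)$ be the polynomial whose coefficient of $\zeta^s$ is the value of $f^-$ on square number $s$ of $D_d$. It has degree at most $2k-2$, and (3) reads $(1-\zeta)F_{d+1}=-(1+\zeta)F_{d-1}$. So $F_{-1}$ is divisible by $(1+\zeta)^{k-1}$. The generating polynomial of $W(\cdot,x)$ is $(1+\zeta)F_{-1}$.

The polynomials of degree at most $l+k-1$ that are divisible by $(1+\zeta)^l$ have the basis $(\zeta\frac{d}{d\zeta})^i(1+\zeta)^{l+k-1}$, $0\le i<k$. Their coefficients are therefore $\binom{l+k-1}s$ times a polynomial in $s$ of degree less than $k$. Taking $l=k-1$ and $l=k$ gives (4), with $c=\binom{2k-2}{s}$ and $c'=\binom{2k-1}s$ at square number $s$.

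For (b), let $\ell_x(z)=\prod_{t\equiv x,\,t\ne x}(z-t)/(x-t)$, where $t$ runs over the spine. By (a) and (4),
$$2W(z,x)=\ell_x(z)\,c'(z)/c'(x).$$
Let $z\not\equiv x$. This expression is then nonzero, and for even $n$ it equals $\ell_x(z)$. For odd $n$ it equals $\ell_z(x)$, because the product $\prod_{t\ne x}(x-t)$ over the whole spine is a constant times $\epsilon(x)/c'(x)$. When $|z-x|=2$, each of the $k-1\ge1$ factors of $\ell_x(z)$ or $\ell_z(x)$ has the form $(2i\pm1)/(2i)$. The product is an odd integer divided by an even one, so it is not $1$.

For (c), take any of the $k-1$ positions $z\equiv x$ with $z\neq x$. By (a), $G(z-1,x)+G(z+1,x)=0$, so $Q$ has a zero in $[z-1,z+1]$. These intervals are disjoint, and $Q\ne0$ since $W(x,x)=\frac12$. So $Q$ has one simple zero in each interval and no other zeros.

If both of $z\pm1$ belong to $D_{-1}$, the zero is interior to the interval, since otherwise $Q$ would vanish at both endpoints. If only one belongs to $D_{-1}$, the zero is at that point. It is then an end of $D_{-1}$, which is not fair. Finally, $Q>0$ on $[x-1,x+1]$, because $W(x,x)>0$. This gives (c). $\Box$

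Let $X_x$ be the indicator that $[x,0]$ is paired into $D_{-1}$. Let $Y_y$ and $Y'_y$ be the indicators that $[y,-1]$ and $[y,1]$, respectively, are paired into the spine. Each of these records the type of its square and is a sum of domino indicators, so we can compute covariances from (2). There are three cases.

*Two squares of the spine.* If $z\not\equiv x$, then
$$\operatorname{Cov}(X_x,X_z)=-W(z,x)\,W(x,z),$$
which is nonzero by (b).

*One square of the spine and one beside it.* By reflection we may take the second square in $D_{-1}$. For fair $y$,
$$\operatorname{Cov}(X_x,Y_y)=G(y,x)\,\big(1_{|x-y|=1}-W(x,y-1)-W(x,y+1)\big).$$
The first factor is nonzero by (c). Exactly one of $y\pm1$ is in the class of $x$; call the other one $z$. By (a), the second factor is $-W(x,z)$ if $|x-y|>1$, and $\frac12-W(x,z)$ if $|x-y|=1$. Both are nonzero by (b).

*Squares on opposite sides of the spine.* For fair $y$ and $y'$, part (a) gives
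$$\operatorname{Cov}(Y_y,Y'_{y'})=\pm\big(G(y,y'+1)-G(y,y'-1)\big)\big(G(y',y+1)-G(y',y-1)\big).$$
Suppose $|y-y'|=4t>0$. The values of $\nu$ for $G(y,y'+1)$ and $G(y,y'-1)$ are $t-1$ and $t$ in some order. These two numbers therefore have opposite signs, and the first factor is nonzero. The same applies to the second factor.

Now suppose $y=y'$, and put $g(y)=G(y,y+1)$. Reflection in the line $u=0$ gives $G(y,y-1)=g(-y)$. So the covariance vanishes if and only if $g(y)=g(-y)$. For consecutive fair positions $y$ and $y+4$, the domino probabilities between them telescope:
$$g(y+4)-g(y)=\mathbb E\,\big(Y_{y+4}-X_{y+3}+Y_{y+2}-X_{y+1}\big)=\mathbb E\,Y_{y+2}-\tfrac12.$$
The square $[y+2,-1]$ lies in a class with $r=1$. By the Corollary, the right side is nonzero, with a sign that does not depend on $y$. Thus $g$ is strictly monotone on the fair positions, and the covariance vanishes if and only if $y=0$.

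We have shown that squares from different combs are correlated, with the single exception of the pair $[0,1],[0,-1]$ when $n\equiv2,3\pmod4$. That pair is neutral, since two uncorrelated fair coins are independent.

A neutral set consists of pairwise uncorrelated fair squares. If it meets two combs, it must therefore contain the exceptional pair. It can contain nothing else, since a third square would lie in a different comb from at least one member of the pair. The combs have $\lceil n/2\rceil$ or $\lfloor n/2\rfloor$ squares, so Theorem 1 is proved. $\Box$

## V. Probabilistic application.

The theorem of [10] can be read as saying that all barrier patterns are equally likely, or as saying that the types are independent. Away from the spine these two readings fail at different distances.

Let $n\to\infty$, let $d=d(n)$ satisfy $0\le d<n$, and let $E$ be either class of $D_d$. Choose a barrier pattern on $E$ uniformly at random. Let $L$ be the number of compatible tilings, divided by its mean $2^{n(n+1)/2-|E|}$.

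**Theorem 3:**

(a) Suppose that $d\sqrt{(\log n)/n}\to c\in[0,\infty]$. If $c=0$, then $L\to1$ in probability. If $c=\infty$, then $L\to0$ in probability. Otherwise $L$ converges in distribution to
$$\exp\Big(\frac{c}{\pi}\,\mathcal N-\frac{c^2}{2\pi^2}\Big),$$
where $\mathcal N$ is a standard normal variable.

(b) The total variation distance between the joint law of the types on $E$ in a random tiling and the product of its marginals tends to $0$ if and only if $d=o(\sqrt n)$.

We begin by recalling some facts. Put $N=m-1$ and
$$\phi_i(s)=2^{-N/2}\tbinom Ns^{1/2}\tbinom Ni^{-1/2}\,[\zeta^i]\,(1-\zeta)^s(1+\zeta)^{N-s}\qquad(0\le i,s\le N).$$
By standard properties of Krawtchouk polynomials [8, chapter 5], the matrix $(\phi_i(s))$ is symmetric and orthogonal, $\phi_{N-i}(s)=(-1)^s\phi_i(s)$, and
$$a_{i+1}\phi_{i+1}(s)+a_i\phi_{i-1}(s)=(N-2s)\phi_i(s),\qquad a_i=\sqrt{i(m-i)}.\tag{5}$$

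The quantity (1) is proportional to $\Delta(A)^2\prod_{s\in A}\binom Ns$. So the rare squares form a determinantal process with kernel $\mathcal K(s,t)=\sum_{i<j}\phi_i(s)\phi_i(t)$, as in [6]. On $E\times E$ we have $I-2\mathcal K=P$, where
$$P_{st}=\sum_{i=j}^{N-j}\phi_i(s)\phi_i(t).$$
This sum vanishes when $s$ and $t$ have opposite parity. Hence $P$ is an orthogonal projection on $\mathbb R^E$.

Write $p_s=P_{ss}$ and $\tau_l=\sum_{s\in E}p_s^l$. Let $\sigma_s=1$ for the common type and $\sigma_s=-1$ for the rare type. Let $\mu$ be the law of $\sigma$ in a random tiling, and let $\mu_0$ be the product of its marginals. Then
$$\mathbb E_\mu\prod_{s\in U}\sigma_s=\det P_U\quad(U\subseteq E),\qquad\text{so}\qquad\operatorname{Cov}_\mu(\sigma_s,\sigma_t)=-P_{st}^2\quad(s\ne t).\tag{6}$$
The densities of $\mu$ and $\mu_0$ with respect to the uniform law are therefore
$$L=\det(I+P\Sigma P),\qquad L_0=\prod_{s\in E}(1+p_s\sigma_s),\qquad\text{where }\Sigma=\operatorname{diag}(\sigma).$$

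**Lemma 4:** $\ \mathbb E_\mu\log(L/L_0)\le\tau_3+\frac13\tau_3^{3/2}$.

Proof: Put $R=P\Sigma P$. Since $\log(1+x)\le x-x^2/2+x^3/3$ for $x>-1$,
$$\log L\le\operatorname{tr}R-\tfrac12\operatorname{tr}R^2+\tfrac13\operatorname{tr}R^3.$$
By (6), $\mathbb E_\mu\operatorname{tr}R=\tau_2$. Also $\mathbb E_\mu\operatorname{tr}R^2=\sum_{s,t}P_{st}^2\,\mathbb E_\mu\sigma_s\sigma_t\ge\tau_2$, since all terms are nonnegative.

Let $B_{st}=\sqrt{p_sp_t}\,|P_{st}|$. From $\sum_tP_{st}^2=p_s$ and $p_sp_t\le(p_s^2+p_t^2)/2$ we get $\operatorname{tr}B^2\le\tau_3$. Consider the sum
$$\mathbb E_\mu\operatorname{tr}R^3=\sum_{s,t,u}P_{st}P_{tu}P_{us}\,\mathbb E_\mu\sigma_s\sigma_t\sigma_u.$$
The terms with a repeated index contribute at most $3\operatorname{tr}B^2\le3\tau_3$. For distinct indices, Hadamard's inequality gives $0\le\mathbb E_\mu\sigma_s\sigma_t\sigma_u\le p_sp_tp_u$. Those terms contribute at most $\operatorname{tr}B^3\le\tau_3^{3/2}$.

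Hence $\mathbb E_\mu\log L\le\frac12\tau_2+\tau_3+\frac13\tau_3^{3/2}$. On the other hand,
$$\mathbb E_\mu\log L_0=\sum_s\Big(\tfrac{1+p_s}2\log(1+p_s)+\tfrac{1-p_s}2\log(1-p_s)\Big)\ge\tfrac12\tau_2.\qquad\Box$$

**Lemma 5:** Let $1\le d=o(\sqrt n)$, and put $\rho_s=\sqrt{(2s+1)(2N-2s+1)}$. Then $p_s=O(d/\rho_s)$ uniformly in $s$. Moreover $p_s\sim2d/(\pi\rho_s)$ uniformly on any range of $s$ on which $d\rho_s/m\to\infty$.

Proof: Define $\theta\in(0,\pi)$ by $m\cos\theta=N-2s$, so that $m\sin\theta=\rho_s$. Put $y(h)=\phi_{N/2-h}(s)$ for $h\in N/2+\mathbb Z$. Let $f(h)=\cos h\theta$ if $s$ is even, and $f(h)=\sin h\theta$ if $s$ is odd. Then $y$ and $f$ have the same parity in $h$. Define $\alpha$ by $y(h_0)=\alpha f(h_0)$, where $h_0$ is given in the table below.

To find $\alpha$, apply the Corollary to the diagonal in the third column of the table. This diagonal also has $m$ squares, and its class $E$ has $r=1$. For it, therefore, $p_s=w(s)/\sum_{t\in E}w(t)$. The sums in the last column follow from $\sum_a\beta(2a)\zeta^a=(1-\zeta)^{-1/2}$ and $\sum_a\beta(2a+1)\zeta^a=(1-\zeta)^{-3/2}$.

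| case | $h_0$ | diagonal | its $p_s$ | $\sum_{t\in E}w(t)$ |
|---|---|---|---|---|
| $N$ even, $s$ even | $0$ | $D_1$ | $y(0)^2$ | $1$ |
| $N$ odd | $1/2$ | $D_2$ | $2y(1/2)^2$ | $m/2$ |
| $N$ even, $s$ odd | $1$ | $D_3$ | $2y(1)^2$ | $(m^2-1)/8$ |

Let $\gamma(s)=\beta(s)$ for even $s$, and $\gamma(s)=2\beta(s)/(2s+1)$ for odd $s$. The table gives $\alpha^2=\gamma(s)\gamma(N-s)$, multiplied in the last case by $m^2/(m^2-1)$. By Wallis's formula, $\gamma(s)\sim2/\sqrt{\pi(2s+1)}$. So $\alpha^2=O(1/\rho_s)$ always, and $\alpha^2\sim4/(\pi\rho_s)$ as $\min(s,N-s)\to\infty$.

Let $y_*=\max_{|h|\le d}|y(h)|$ and $e=y-\alpha f$. In the range concerned, $a_i=\frac m2(1+O(d^2/m^2))$. So (5) gives
$$e(h+1)-2\cos\theta\;e(h)+e(h-1)=O(y_*d^2/m^2)\qquad(|h|\le d-1).$$
In the last two cases of the table, $e$ vanishes at $h_0$ and $h_0-1$. In the first case $e(0)=0$ and $e(1)=e(-1)=O(y_*d^2/m^2)$. The fundamental solution of the recurrence is $\sin t\theta/\sin\theta$, which is at most $t$ in absolute value. Hence $e(h)=O(y_*d^4/m^2)=o(y_*)$ for $|h|\le d$.

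It follows that $y_*=O(|\alpha|)$, and that $y(h)=\alpha\,(f(h)+o(1))$ uniformly. Summing squares over the $d$ values of $h$ with $|h|<d/2$, we obtain
$$p_s=\alpha^2\Big(\frac d2+(-1)^s\,\frac{\sin d\theta}{2\sin\theta}+o(d)\Big).$$
Both claims follow, since $d\rho_s/m\to\infty$ forces $\min(s,N-s)\to\infty$. $\Box$

Proof of Theorem 3: Suppose first that $d=o(\sqrt n)$. Since $\rho_s^2\ge m\,(2\min(s,N-s)+1)$, Lemma 5 gives $\tau_3=O(d^3/m^{3/2})\to0$. (If $d=0$, then $P=0$.) By Lemma 4 and Pinsker's inequality, the total variation distance between $\mu$ and $\mu_0$ tends to $0$. This is half of (b). It also shows that $L-L_0\to0$ in mean under the uniform law.

For (a), let $c<\infty$. Partial fractions give $\sum_{s\in E}\rho_s^{-2}\sim(\log m)/(4m)$. The terms with $\min(s,N-s)\le\log^2m$ contribute only $O((\log\log m)/m)$ to this sum. When $c>0$, the remaining $s$ satisfy $d\rho_s/m\to\infty$. Lemma 5 therefore gives $\tau_2\to c^2/\pi^2$, and its first claim gives the same conclusion when $c=0$.

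Under the uniform law the $\sigma_s$ are independent signs, and
$$\log L_0=\sum_sp_s\sigma_s-\tfrac12\tau_2+O(\tau_3),\qquad\max_sp_s\to0.$$
The central limit theorem now gives (a) for finite $c$.

Let $c=\infty$. For fixed $m$, each $p_s$ is nondecreasing in $d$, so comparison with the case of finite $c$ shows that $\tau_2\to\infty$. The statistic $\sum p_s\sigma_s$ has mean $0$ and variance $\tau_2$ under the uniform law. Under $\mu$ it has mean $\tau_2$ and, by (6), variance at most $\tau_2$. By Chebyshev's inequality, the event that it exceeds $\tau_2/2$ has uniform probability tending to $0$ and $\mu$-probability tending to $1$. Hence $L\to0$ in probability.

It remains to show that $\mu$ and $\mu_0$ do not approach each other when $d/\sqrt m\not\to0$. Passing to a subsequence, assume that $d/\sqrt m\to b\in(0,\infty]$, that $d/m\to\delta\in[0,1]$, and that $E$ has a fixed parity.

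We use the spectral projection method of Borodin and Olshanski (see [1]). Let $J$ be the $m\times m$ matrix with $J_{s-1,s}=J_{s,s-1}=a_s$ and all other entries zero. By (5) and the symmetry of $(\phi_i(s))$, the matrix $P$ is the spectral projection of $J$ for the interval $(-d,d)$, restricted to $E$.

In the first two cases below, a rescaling of $J$ converges entrywise near a position $s$. The moments of its spectral measures then converge. The limiting measures have no atoms and are determined by their moments, so $P_{s,s+2}$ converges. By (6), it suffices to check that the limit is nonzero.

*Case 1: $b<\infty$.* Take $s=0$ or $s=1$, whichever is in $E$. The matrix $J/\sqrt m$ tends to the Jacobi matrix of the Hermite polynomials. So $P_{s,s+2}$ tends to a positive multiple of one of the nonzero numbers
$$\int_{-b}^b(x^2-1)e^{-x^2/2}dx=-2be^{-b^2/2},\qquad\int_{-b}^bx(x^3-3x)e^{-x^2/2}dx=-2b^3e^{-b^2/2}.$$

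*Case 2: $b=\infty$ and $\delta<1$.* If $\delta<1/2$, take the least $s\in E$ with $a_s\ge d$. Otherwise take $s\in E$ nearest to $m/2$. Then $s\to\infty$ and $d/(2a_s)\to\max(\frac12,\delta)$. Write this limit as $\cos\theta_0$, with $0<\theta_0\le\pi/3$. Near $s$, the matrix $J/a_s$ tends to the adjacency matrix of $\mathbb Z$. So
$$P_{s,s+2}\to\frac1\pi\int_{\theta_0}^{\pi-\theta_0}\cos2\theta\,d\theta=-\frac{\sin2\theta_0}\pi\ne0.$$

*Case 3: $\delta=1$.* Since every $a_s$ is at most $m/2$, we have, for each $l$,
$$1-p_s\le d^{-2l}(J^{2l})_{ss}\le(m/d)^{2l}\tbinom{2l}l4^{-l}.$$
So $1-p_s\to0$ uniformly in $s$. Under $\mu$, the number of rare squares in $E$ is binomial with parameters $j$ and $\frac12$, by the Corollary. Here $j\ge1$, because $d<n$. Under $\mu_0$, it is a sum of independent indicators with total mean $j/2$, whose individual means tend to $0$ uniformly.

Along a further subsequence, $j$ is either constant or tends to infinity. If $j$ is constant, the count under $\mu_0$ has a Poisson limit, which exceeds $j$ with positive probability. If $j\to\infty$, both counts are asymptotically normal with mean $j/2$, but their variances are asymptotic to $j/4$ and $j/2$. In either situation the distance does not tend to $0$. $\Box$

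## VI. Open problems.

By Lemmas 1 and 2, the tilings whose rare squares meet $E$ in exactly $T$ are as numerous as the tilings whose rare squares all lie in $E$ and include $T$. On the spine, Ciucu's argument [3] explains this bijectively. We do not have a bijection for the other diagonals.

Theorem 1 concerns zigs and zags as they were defined in [10]. One could also allow some squares to carry their mirror images, with barriers on the bottom and left edges or on the top and right edges. We have not classified the neutral sets in this mixed setting. Do they still have at most $\lceil n/2\rceil$ squares when $n$ is large?

Finally, one may drop fairness and ask which sets of squares have independent types. A full list is likely to be hard to obtain. By the Christoffel–Darboux formula, any two integer zeros of $\phi_j$ give an independent pair of squares. It may still be true that, for large $n$, a set of squares with independent nonconstant types has at most $\lceil n/2\rceil$ elements.

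## Bibliography

[1] A. Borodin and G. Olshanski, The ASEP and determinantal point processes, *Comm. Math. Phys.* **353**, 853–903 (2017).

[2] S. H. Byun and M. Ciucu, Perfect matchings and spanning trees: squarishness, bijections and independence, arXiv:2404.09930 (2024).

[3] M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combinatorial Theory (A)* **77**, 67–97 (1997).

[4] H. Cohn, N. Elkies, and J. Propp, Local statistics for random domino tilings of the Aztec diamond, *Duke Math. J.* **85**, 117–166 (1996).

[5] N. Elkies, G. Kuperberg, M. Larsen, and J. Propp, Alternating sign matrices and domino tilings, parts 1 and 2, *J. Algebraic Combinatorics* **1**, 111–132, 219–234 (1992).

[6] K. Johansson, Non-intersecting paths, random tilings and random matrices, *Probab. Theory Related Fields* **123**, 225–280 (2002).

[7] R. Kenyon, Local statistics of lattice dimers, *Ann. Inst. H. Poincaré Probab. Statist.* **33**, 591–618 (1997).

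[8] F. J. MacWilliams and N. J. A. Sloane, "The Theory of Error-Correcting Codes," North-Holland, Amsterdam, 1977.

[9] W. H. Mills, D. P. Robbins, and H. Rumsey, Jr., Alternating sign matrices and descending plane partitions, *J. Combinatorial Theory (A)* **34**, 340–359 (1983).

[10] J. Propp and R. Stanley, Domino tilings with barriers, *J. Combinatorial Theory (A)* **87**, 347–356 (1999).
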